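\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of acceleration along an environmental gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Peltier located the accelerating level sets of a population which is structured in space and trait, competes nonlocally, and starts from a heavy tail directed along an environmental gradient. We give a short and self-contained proof of this theorem. The lower bound comes from one differential inequality for a functional of Volterra type, in which the competition term appears linearly and is absorbed by the mortality of maladapted individuals. This replaces the Harnack inequalities, the uniform tail estimates and the comparison with the scalar Fisher-KPP equation. The conclusion is also sharper: both bounds involve the same eigenvalue, for a fixed range of levels.\\
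\\
\underline{Key Words:} nonlocal competition, heavy tails, level sets, Lyapunov functional.
\end{abstract}

\section{Introduction}

This paper deals with the large-time behavior of the nonnegative solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t n-\partial_{xx}n-\partial_{yy}n=\Bigl(r(y-Bx)-\displaystyle\int_\R K(t,x,y,y')\,n(t,x,y')\,dy'\Bigr)n, & t>0,\ (x,y)\in\R^2,\\[2mm]
n(0,x,y)=n_0(x,y), & (x,y)\in\R^2,
\end{cases}
\end{equation}
where $B>0$. We shall locate, by elementary means, the level sets of the total population
\[
N(t,x)\coloneqq\int_\R n(t,x,y)\,dy
\]
when $n_0$ decays slowly along the line $y=Bx$.

Here $x$ is a position and $y$ a phenotypical trait. The growth rate is very negative far from the line $y=Bx$, and individuals at the same position compete whatever their traits. Because of this competition, ordered initial data need not give ordered solutions.

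\subparagraph{Known results for model \eqref{eq:main}.}
Travelling waves were constructed by Alfaro, Coville and Raoul \cite{ACR}, and the spreading speed of compactly supported data was found by Alfaro, Berestycki and Raoul \cite{ABR}. For the scalar Fisher-KPP equation, Hamel and Roques \cite{HR} showed that heavy tails produce acceleration, and expressed the position of the level sets in terms of the initial data. Peltier \cite[Theorem 2.7]{Pel} extended this description to \eqref{eq:main}. This is the theorem we reprove; we know of no other proof of it.

\subparagraph{Handling the nonlocal term.}
To bound $n$ from below, one usually shows that the competition is small at each point where $n$ is small. This has been done by compactness \cite{BJS,HRy}, or with a Harnack inequality that compares values of the solution at the same time \cite{ABR,BHR}. The proof in \cite{Pel} takes the second route. It imports three results: a time-uniform exponential bound on the tails of $n$, itself based on the parabolic Harnack inequality; the same-time Harnack inequality of \cite{ABR}; and the theorem of \cite{HR}. It then builds two successive subsolutions from a regularized initial profile, and transfers the scalar estimates to $N$.

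\subparagraph{Logarithmic functionals.}
Our proof needs none of these steps. It uses a weighted form of Volterra's function $n-\ln n$, which is classical for Lotka-Volterra systems \cite{Goh}. For equations with nonlocal competition, such functionals have served to prove convergence to equilibrium, under a positivity condition on the kernel in \cite{JR,Pou}, and in localized form, for solutions lying below the equilibrium, in \cite{LCS}. We have no equilibrium at our disposal, and we only ask the functional to be monotone while the population is locally scarce. This is the idea of average Lyapunov functions \cite{Hut}. The test function $\phi^2/n$ goes back to Moser \cite{Mos}, and arguing from the last time a threshold was reached is standard in persistence theory \cite{FM}. What we add is the observation that, with suitable weights, these devices dispose of the nonlocal term in \eqref{eq:main} and retain the sharp growth rate.

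\section{Assumptions and main result}

\subsection{Functions $r$, $K$ and $n_0$}

Our hypotheses are those of \cite{Pel}. The first one is in force in all that follows.

\begin{assumption}\label{as:data}
There are positive constants $r_{max},k_-,k_+,C_0,\kappa_0$ such that the measurable functions $r$, $K$ and $n_0\not\equiv0$ satisfy, almost everywhere,
\[
r\le r_{max},\qquad k_-\le K\le k_+,\qquad 0\le n_0(x,y)\le C_0e^{-\kappa_0|y-Bx|}.
\]
Moreover $r\in L^\infty_{loc}(\R)$, and $\operatorname{ess\,sup}_{|s|\ge R}r(s)\to-\infty$ as $R\to+\infty$.
\end{assumption}

Solutions are global, nonnegative, and understood in the strong sense: $n\in W^{1,2}_{p,loc}((0,\infty)\times\R^2)$ for all $p<\infty$, and $n(t,\cdot)\to n_0$ in $L^1_{loc}$ as $t\to0$. As is implicit in \cite{Pel}, they lie in the class where the maximum principle holds on the whole plane, that is $n\le C_Te^{C_T(x^2+y^2)}$ for $t\le T$. Since the competition term is nonnegative, $n$ then stays below any nonnegative supersolution of $\partial_t-\Delta-r(y-Bx)$ that starts above $n_0$.

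\subsection{Some eigenelements}

Set $b\coloneqq\sqrt{1+B^2}$. We use the orthonormal coordinates
\[
X=\frac{x+By}{b},\qquad Y=\frac{y-Bx}{b},\qquad\text{so that}\quad X=bx+BY.
\]
Let $\lambda_0$ and $\Gamma_0\in H^2_{loc}(\R)$ be the generalized principal eigenvalue and eigenfunction of $-\partial_{YY}-r(bY)$ on $\R$, see \cite{ABR,BHRo}. With $\Lambda\coloneqq-\lambda_0$, they satisfy
\begin{equation}\label{eq:eigen}
\Gamma_0''+r(bY)\Gamma_0=\Lambda\Gamma_0,\qquad \Gamma_0>0,\qquad\|\Gamma_0\|_\infty=1.
\end{equation}
The Dirichlet principal eigenvalue on $(-R,R)$ is denoted by $\lambda_0^R$. By domain monotonicity, $\lambda_0^R\ge\lambda_0$.

\subsection{The heavy tail condition}

\begin{defn}
We say that $w\colon\R\to(0,\infty)$ satisfies $(Q)$ if it is bounded and uniformly continuous, with $\liminf_{-\infty}w>0$ and $\lim_{+\infty}w=0$, if it is $C^2$ and nonincreasing on some half-line $[\xi_0,+\infty)$, and if $w''=o(w)$ at $+\infty$.
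\end{defn}

For such a function and $0<a<\liminf_{-\infty}w$, the set $w^{-1}(a)$ is nonempty and compact, and the intermediate value theorem gives
\begin{equation}\label{eq:ivt}
w\ge a\ \text{ on }(-\infty,\min w^{-1}(a)],\qquad w\le a\ \text{ on }[\max w^{-1}(a),+\infty).
\end{equation}

\begin{assumption}\label{as:tail}
For some $\sigma_-<\sigma_+$ and some $\underline u_0,\overline u_0$ satisfying $(Q)$,
\begin{equation}\label{eq:init}
\underline u_0(X)\mathbf 1_{[\sigma_-,\sigma_+]}(Y)\le n_0(x,y)\le\overline u_0(X)\Gamma_0(Y).
\end{equation}
\end{assumption}

\subsection{Main result: position of the level sets}

For $\mu>0$, write $E_\mu(t)\coloneqq\{x\in\R\mid N(t,x)=\mu\}$.

\begin{thm}[Position of the level sets]\label{thm:main}
Suppose that $\lambda_0<0$ and that Assumptions \ref{as:data} and \ref{as:tail} hold. There is $\beta>0$, depending only on $r$, $B$ and the constants of Assumption \ref{as:data}, with the following property. Given $\mu\in(0,\beta)$, $\varepsilon\in(0,-\lambda_0)$ and $\Gamma,\gamma>0$, there is $T^*$ such that, for every solution of \eqref{eq:main} and every $t\ge T^*$, $E_\mu(t)$ is a nonempty compact set and
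\begin{equation}\label{eq:result}
E_\mu(t)\subset\frac1{\sqrt{1+B^2}}\Bigl[\min\underline u_0^{-1}\bigl(\Gamma e^{-(-\lambda_0-\varepsilon)t}\bigr),\ \max\overline u_0^{-1}\bigl(\gamma e^{-(-\lambda_0+\varepsilon)t}\bigr)\Bigr].
\end{equation}
\end{thm}

In \cite[Theorem 2.7]{Pel}, one fixes $R$ with $\lambda_0^R<0$ and takes $\varepsilon\in(0,-\lambda_0^R)$, and the left endpoint of \eqref{eq:result} has $\lambda_0^R$ in place of $\lambda_0$. That statement follows from ours, because $\lambda_0^R\ge\lambda_0$ and $\min\underline u_0^{-1}(a)$ is nonincreasing in $a$ for small $a$. The threshold $\beta$ obtained in \cite{Pel} tends to zero as $R\to+\infty$. Here a single $\beta$ serves for all $R$ and $\varepsilon$.

The proof runs as follows. The upper bound comes from an explicit solution of the linearized equation. For the lower bound, we average $\ln n$ against a compactly supported weight $\phi^2$. This average grows at a rate close to $\Lambda$, less a competition term which is now \emph{linear} in $n$, and is therefore bounded by a multiple $AM$ of the weighted mass
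\begin{equation}\label{eq:M}
M(t)\coloneqq\int_\R\frac{N(t,x)}{\cosh x}\,dx.
\end{equation}
Since maladapted individuals die, $M'+M$ is small from above whenever a large disc around the origin holds little mass. At such times $\int\phi^2\ln n-AM$ grows at a rate close to $\Lambda$. As $M$ is bounded, the mass in the disc has to grow exponentially until it is no longer small.

\begin{example}
Let $\underline u_0$ and $\overline u_0$ be multiples of $X^{-a}$ for large $X$, with $a>0$. For each fixed $\mu\in(0,\beta)$, Theorem \ref{thm:main} gives the exact rate
\[
\lim_{t\to+\infty}\frac{\ln\min E_\mu(t)}{t}=\lim_{t\to+\infty}\frac{\ln\max E_\mu(t)}{t}=\frac{-\lambda_0}{a}.
\]
\end{example}

\subparagraph{Outline of the paper.}
Section \ref{sec:prelim} contains three elementary lemmas, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The only outside tools are the maximum principle and the positivity of the Dirichlet heat kernel of a disc.

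\section{Preliminaries}\label{sec:prelim}

We write $z=(x,y)$ and abbreviate $r(y-Bx)$ to $r$. Integrals in $dz$ are over $\R^2$ unless otherwise indicated. We also set
\[
D_L\coloneqq\{|z|<L\},\qquad m_L(t)\coloneqq\int_{D_L}n(t,z)\,dz,
\]
and note that $m_L$ is continuous on $[0,+\infty)$.

\subsection{Functions satisfying $(Q)$}

The first lemma is a convenient form of the property $w'=o(w)$ noted in \cite{HR}.

\begin{lem}\label{lem:Q}
If $w$ satisfies $(Q)$ and $\delta>0$, there is $C_\delta>0$ such that
\[
w(X)\le C_\delta\,w(\xi)\cosh\bigl(\delta(X-\xi)\bigr),\qquad\forall X,\xi\in\R.
\]
\end{lem}

\begin{proof}
Take $\xi_1>\xi_0$ such that $w''\le\delta^2w/2$ on $[\xi_1,+\infty)$. As $w$ is nonincreasing there, Taylor's formula gives
\[
0<w\bigl(X+\tfrac2\delta\bigr)\le2w(X)+\tfrac2\delta w'(X),\qquad\forall X\ge\xi_1.
\]
Thus $-\delta\le w'/w\le0$ on $[\xi_1,+\infty)$, and $\widetilde w(X)\coloneqq w(\max(X,\xi_1))$ satisfies $\widetilde w(X)\le\widetilde w(\xi)e^{\delta|X-\xi|}$ for all $X,\xi$. The lemma follows, since $w/\widetilde w$ lies between two positive constants.
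\end{proof}

\subsection{Preliminary estimates}

The bound on $N$ below is known, see \cite{ABR}. The same integration in $y$ gives the inequality we need for the weighted mass \eqref{eq:M}.

\begin{lem}[Total mass]\label{lem:mass}
The function $N$ is continuous for $t>0$, and $N\le N_\infty\coloneqq\max(2C_0/\kappa_0,\,r_{max}/k_-)$. Consequently $M$ is continuous for $t>0$ and $M\le\pi N_\infty$. Moreover, in the sense of distributions on $(0,+\infty)$,
\begin{equation}\label{eq:Mineq}
M'+M\le\int\frac{(r+2)_+\,n}{\cosh x}\,dz.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega=r_{max}+\kappa_0^2b^2$. Comparison with the two supersolutions $C_0e^{\omega t\pm\kappa_0(y-Bx)}$ yields $n\le C_0e^{\omega t-\kappa_0|y-Bx|}$. Hence $N$ is continuous for $t>0$, and $N\le2C_0e^{\omega t}/\kappa_0$. The same bound allows us to integrate the inequality $\partial_tn-\Delta n\le(\max(r,-2)-k_-N)n$ in $y$, against cut-off functions tending to $1$. We obtain, in the sense of distributions,
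\[
\partial_tN-\partial_{xx}N\le\int_\R\max(r,-2)\,n\,dy-k_-N^2.
\]
The right-hand side is at most $(r_{max}-k_-N)N$, so $N\le N_\infty$ by the maximum principle. It is also at most $\int_\R(r+2)_+n\,dy-2N$. Testing against $1/\cosh x$ and using $(1/\cosh)''\le1/\cosh$, we get \eqref{eq:Mineq}.
\end{proof}

\begin{lem}[Positivity]\label{lem:pos}
We have $n>0$ for $t>0$. For each $L>0$ there is $c_L>0$, depending only on $L,r,B,k_+,N_\infty$, such that
\[
\inf_{D_L}n(t+\tau,\cdot)\ge c_L\,m_L(t),\qquad\forall t\ge0,\ \forall\tau\in[1,2].
\]
\end{lem}

\begin{proof}
In $D_{2L}$ we have $\partial_tn-\Delta n\ge-qn$, with $q=\|r\|_{L^\infty(D_{2L})}+k_+N_\infty$. By the maximum principle,
\[
n(t+\tau,z)\ge e^{-q\tau}\int_{D_{2L}}p(\tau,z,z')\,n(t,z')\,dz',\qquad\forall\tau>0,\ \forall z\in D_{2L},
\]
where $p$ is the Dirichlet heat kernel of $D_{2L}$. This kernel is continuous and positive on $(0,\infty)\times D_{2L}\times D_{2L}$, see \cite{Dav}. It thus has a positive minimum on $[1,2]\times\overline{D_L}\times\overline{D_L}$, which gives the estimate. Taking $t=0$ and $L$ large in the last display shows that $n>0$.
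\end{proof}

\section{Acceleration result}\label{sec:proof}

From now on $\Lambda=-\lambda_0>0$. We prove two estimates. First, for each $\delta\in(0,1/B)$ there is $C>0$ such that
\begin{equation}\label{eq:upper}
N(t,x)\le Ce^{(\Lambda+\delta^2)t}\,\overline u_0(bx),\qquad\forall t>0,\ \forall x\in\R.
\end{equation}
Second, there is $\beta>0$ such that, for all $\varepsilon\in(0,\Lambda)$ and $\Gamma>0$, there is $T>0$ with
\begin{equation}\label{eq:lower}
N(t,x)\ge\beta\qquad\text{whenever}\quad t\ge T\quad\text{and}\quad\int_{bx-1}^{bx}\underline u_0(X)\,dX\ge\Gamma e^{-(\Lambda-\varepsilon)t}.
\end{equation}

\subsection{The upper bound \eqref{eq:upper}}

As in \cite{Pel}, we discard the competition and separate the variables.

\begin{proof}[Proof of \eqref{eq:upper}]
Fix $x_0\in\R$, and let $C_\delta$ be given by Lemma \ref{lem:Q} for $\overline u_0$. By \eqref{eq:eigen}, the function
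\[
\overline n\coloneqq C_\delta\,\overline u_0(bx_0)\,e^{(\Lambda+\delta^2)t}\cosh\bigl(\delta(X-bx_0)\bigr)\Gamma_0(Y)
\]
solves $\partial_t\overline n-\Delta\overline n=r\overline n$. It starts above $n_0$ by \eqref{eq:init}, so $n\le\overline n$. On the line $x=x_0$ we have $X-bx_0=BY$ and $dy=b\,dY$, whence
\[
N(t,x_0)\le bC_\delta\,\overline u_0(bx_0)\,e^{(\Lambda+\delta^2)t}\int_\R\cosh(\delta BY)\Gamma_0(Y)\,dY.
\]
For some $Y_0$, we have $\Gamma_0''=(\Lambda-r(bY))\Gamma_0\ge\Gamma_0$ on $\{|Y|\ge Y_0\}$. Since $\Gamma_0\le1$, the maximum principle gives $\Gamma_0\le e^{Y_0-|Y|}$. As $\delta B<1$, the last integral is finite.
\end{proof}

\subsection{The lower bound \eqref{eq:lower}}

The following proposition is the core of the proof. It does not use Assumption \ref{as:tail}.

\begin{prop}[Local growth]\label{prop:growth}
Let $\lambda\in(0,\Lambda)$ and $\ell\ge1$. There is $c(\lambda,\ell)>0$, depending otherwise only on $r,B,k_+,N_\infty$, such that
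\[
\inf_{D_\ell}n(t,\cdot)\ge c(\lambda,\ell)\min\bigl\{1,\ e^{\lambda(t-t_0)}m_\ell(t_0)\bigr\},\qquad\forall t_0\ge0,\ \forall t\ge t_0+1.
\]
\end{prop}

\begin{proof}
Set $\eta\coloneqq(\Lambda-\lambda)/3$. We choose the weights, differentiate the functional, and integrate in time.

\paragraph{The weights.}
For $\rho>0$, let $\chi(z)=(1-|z|/\rho)_+$ and $\psi=\chi\,\Gamma_0(Y)$. Multiplying \eqref{eq:eigen} by $\chi^2\Gamma_0$ and integrating by parts over $\R^2$, we find
\[
\int\bigl(r\psi^2-|\nabla\psi|^2\bigr)dz=\Lambda\int\psi^2dz-\int\Gamma_0^2\,|\nabla\chi|^2dz\ge\Lambda\int\psi^2dz-\pi.
\]
As $\rho\to+\infty$, $\int\psi^2dz$ increases to $\int\Gamma_0(Y)^2dz=+\infty$. We may thus fix $\rho$ so that $\phi\coloneqq\psi/\|\psi\|_{L^2}$ satisfies the first inequality below. Since $\phi$ is bounded and compactly supported, the second one holds for some $A>0$:
\begin{equation}\label{eq:phi}
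\int\bigl(r\phi^2-|\nabla\phi|^2\bigr)dz\ge\Lambda-\eta,\qquad k_+\int_\R\phi^2(x,y)\,dy\le\frac A{\cosh x}\quad\forall x\in\R.
\end{equation}

Next we split the integral in \eqref{eq:Mineq}. The region $|x|>d$ contributes at most $(r_{max}+2)N_\infty\int_{|x|>d}dx/\cosh x$, and we fix $d$ so that this is at most $\eta/A$. In the region $|x|\le d$, the function $(r+2)_+$ vanishes outside a bounded set, by Assumption \ref{as:data}. Fix $L\ge\max(\ell,\rho)$ such that $D_L$ contains this set. Then
\begin{equation}\label{eq:Msmall}
A(M'+M)\le\eta+\eta\,\frac{m_L}{\theta},\qquad\text{where }\theta\coloneqq\frac{\eta}{A(r_{max}+2)}.
\end{equation}

\paragraph{The functional.}
For $t>0$, define the continuous function
\[
F(t)\coloneqq\int\phi^2\ln n(t,z)\,dz-AM(t).
\]
Since $\phi^2dz$ is a probability measure on $D_L$ and $0\le M\le\pi N_\infty$, we have, using Jensen's inequality on the right,
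\begin{equation}\label{eq:Fbounds}
e^{-\pi AN_\infty}\inf_{D_L}n(t,\cdot)\le e^{F(t)}\le\|\phi\|_\infty^2\,m_L(t).
\end{equation}
Dividing \eqref{eq:main} by $n$ gives $\partial_t\ln n\ge\Delta\ln n+|\nabla\ln n|^2+r-k_+N$. We multiply by $\phi^2$, integrate by parts and complete the square. By \eqref{eq:phi},
\begin{align*}
\frac d{dt}\int\phi^2\ln n\,dz&\ge\int|\phi\nabla\ln n-\nabla\phi|^2dz+\int\bigl(r\phi^2-|\nabla\phi|^2\bigr)dz-k_+\int\phi^2N\,dz\\
&\ge\Lambda-\eta-AM.
\end{align*}
Thus $F'\ge\Lambda-\eta-A(M'+M)$ in the sense of distributions, and \eqref{eq:Msmall} yields
\begin{equation}\label{eq:Fgrowth}
F'\ge\lambda\qquad\text{on every time interval where }m_L\le\theta.
\end{equation}

\paragraph{Conclusion.}
Let $s$ be the last time in $[t_0,t-1]$ at which $m_L\ge\theta$, and let $s=t_0$ if there is no such time. In both cases $m_L<\theta$ on $(s,t-1]$, and
\[
e^{\lambda(t-s)}m_L(s)\ge\min\bigl\{\theta,\ e^{\lambda(t-t_0)}m_\ell(t_0)\bigr\}.
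\]
It is therefore enough to bound $\inf_{D_L}n(t,\cdot)$ from below by a constant multiple of $e^{\lambda(t-s)}m_L(s)$. If $t-s\le2$, Lemma \ref{lem:pos} does this. If $t-s>2$, we use Lemma \ref{lem:pos} and \eqref{eq:Fbounds} on the first and last units of time, and \eqref{eq:Fgrowth} in between:
\[
\frac{\|\phi\|_\infty^2}{c_L}\inf_{D_L}n(t,\cdot)\ \ge\ e^{F(t-1)}\ \ge\ e^{\lambda(t-s-2)}e^{F(s+1)}\ \ge\ c_Le^{-\pi AN_\infty}e^{\lambda(t-s-2)}m_L(s).\qedhere
\]
\end{proof}

We now apply the proposition twice. A rate close to $\Lambda$ brings the population to a small level which depends on $\varepsilon$, and the fixed rate $\Lambda/2$ then lifts it to a level which does not.

\begin{proof}[Proof of \eqref{eq:lower}]
Set $\beta\coloneqq c(\Lambda/2,1)$ and $\lambda\coloneqq\Lambda-\varepsilon/2$. Choose $\ell\ge1$ such that $D_\ell$ contains the rectangle $\{-1\le X\le0,\ \sigma_-\le Y\le\sigma_+\}$.

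Translation by $(x_0,Bx_0)$ shifts $X$ by $bx_0$. It preserves $Y$, the form of \eqref{eq:main} and the constants of Assumption \ref{as:data}, hence also those of Proposition \ref{prop:growth}. So it suffices to treat $x=0$, with $T$ independent of $K$ and $\underline u_0$. By \eqref{eq:init}, the condition in \eqref{eq:lower} then gives
\[
m_\ell(0)\ge(\sigma_+-\sigma_-)\Gamma e^{-\lambda t_1},\qquad\text{where }t_1\coloneqq\frac{\Lambda-\varepsilon}{\lambda}\,t.
\]
Let $c_*\coloneqq c(\lambda,\ell)\min\{1,(\sigma_+-\sigma_-)\Gamma\}$. Both $t_1$ and $t-t_1$ are positive multiples of $t$, so there is $T$ such that, for $t\ge T$,
\[
t_1\ge1,\qquad t-t_1\ge1,\qquad c_*e^{\Lambda(t-t_1)/2}\ge1.
\]
Proposition \ref{prop:growth} on $[0,t_1]$ gives $n(t_1,\cdot)\ge c_*$ on $D_\ell$, hence $m_1(t_1)\ge c_*$. Proposition \ref{prop:growth} on $[t_1,t]$, with rate $\Lambda/2$ and radius $1$, then gives $n(t,\cdot)\ge\beta$ on $D_1$. In particular $N(t,0)\ge\beta$.
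\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta$ be as in \eqref{eq:lower}, and let $\mu,\varepsilon,\Gamma,\gamma$ be as in the statement. For large $t$, the left and right endpoints $x_-(t)$ and $x_+(t)$ in \eqref{eq:result} are well defined and \eqref{eq:ivt} applies.

If $x\le x_-(t)$, then $\underline u_0\ge\Gamma e^{-(\Lambda-\varepsilon)t}$ on $(-\infty,bx]$. By \eqref{eq:lower}, $N(t,x)\ge\beta>\mu$ as soon as $t\ge T$.

If $x\ge x_+(t)$, then $\overline u_0(bx)\le\gamma e^{-(\Lambda+\varepsilon)t}$. Using \eqref{eq:upper} with $\delta^2\le\varepsilon/2$, we get $N(t,x)\le C\gamma e^{-\varepsilon t/2}$, which is less than $\mu$ for large $t$.

Since $N(t,\cdot)$ is continuous, it follows that, for large $t$, $x_-(t)<x_+(t)$ and $E_\mu(t)$ is a nonempty closed subset of $[x_-(t),x_+(t)]$.
\end{proof}

\end{document}
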